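\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\DeclareFontEncoding{OT2}{}{}
\newcommand{\textcyr}[1]{%
 {\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}\selectfont #1}}
\newcommand{\Sha}{{\mbox{\textcyr{Sh}}}}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cores}{\operatorname{cor}}

\newenvironment{Proof}[1][Proof]{\par\noindent{\sc #1:}}%
                      {\hspace*{\fill}\nobreak$\Box$\par\medskip}
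\newenvironment{Remark}{\par\medskip\noindent{\sc Remark:}}{\par\medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Potential Sha in solvable extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any nonzero abelian variety over a number field and any solvable transitive permutation group $G$, we determine the integers $n$ for which the $n$-rank of the potential Tate-Shafarevich group is unbounded over extensions with Galois group $G$. In particular, the $p$-torsion of the Tate-Shafarevich group is unbounded over Galois extensions with any prescribed solvable group of order divisible by $p$. The main step is a form of Shafarevich's theorem on solvable Galois groups in which the ramification grows and the Mordell-Weil rank stays bounded.
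\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be a number field and $A/k$ an abelian variety of dimension $g$. Torsors under $A$ are classified by $\HH^1(k,A)$, and those with a point over every completion of $k$ form the Tate-Shafarevich group $\Sha(A/k)$. Over a finite extension $\ell/k$ a torsor may acquire points everywhere locally and still have no global point. The classes which arise in this way make up the {\em potential $\Sha$},
\[ \Sha_k(A/\ell) := \res_{\ell/k}(\HH^1(k,A))\cap\Sha(A/\ell)\,.\]
We measure an abelian group by its {\em $n$-rank}, the supremum of those $N$ for which it contains a copy of $(\Z/n\Z)^N$.

Clark \cite{WC1} and Clark and Sharif \cite{ClSh} proved that, for an elliptic curve and a prime $p$, the $p$-rank of $\Sha_k(A/\ell)$ is unbounded over extensions of degree $p$. Creutz \cite[Theorem 1.1]{Creutz} extended this to strongly principally polarized abelian varieties with trivial Galois action on the N\'eron-Severi group. \v{C}esnavi\v{c}ius \cite{Ces} showed that the $p$-Selmer group of any $A \ne 0$ is unbounded over cyclic extensions of degree $p$, and asked whether the same holds for $\Sha$. Ouyang and Xie answered this and extended the results on potential $\Sha$ to cyclic extensions. They showed that for any $A \neq 0$ and $n \ge 2$ the $n$-rank of $\Sha(A/\ell)$ is unbounded over cyclic extensions of degree $n$ \cite[Theorem 4.11]{OX}.

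Our main result replaces cyclic groups by arbitrary solvable groups, and finds the exact range of $n$ for each of them. Let $G$ be a finite transitive permutation group. We call $\ell/k$ a {\em $G$-extension} if the Galois group of its normal closure, acting on the $k$-embeddings of $\ell$, is isomorphic to $G$ as a permutation group. Put
\[ e(G) = \operatorname*{lcm}_{\gamma \in G}\ \gcd\{\text{lengths of the cycles of $\gamma$}\}\,,\]
where fixed points count as cycles of length $1$.

\begin{Theorem}
\label{Main}
Let $A$ be a nonzero abelian variety over a number field $k$, let $G$ be a solvable transitive permutation group and let $n \ge 2$. The $n$-rank of $\Sha_k(A/\ell)$ is unbounded as $\ell$ ranges over the $G$-extensions of $k$ if and only if $n$ divides $e(G)$.
\end{Theorem}

The results quoted above correspond to cyclic $G$. When $G$ acts on itself by translation, $e(G)$ is its exponent. So we have the following.

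\begin{Corollary}
Let $A/k$ be as above and let $G$ be a finite solvable group of exponent $n$. For every $N$ there is a Galois extension $\ell/k$ with group $G$ such that
\[ \Sha(A/\ell) \supset \Sha_k(A/\ell) \supset (\Z/n\Z)^N\,.\]
\end{Corollary}

One cannot simply apply the cyclic case along a tower. A cyclic extension of an intermediate field need not be Galois over $k$, it need not embed in a $G$-extension, and a torsor which survives in it may become trivial further up. We control the last phenomenon through the Mordell-Weil rank. For Galois $L/k$ the torsors split by $L$ form the group $\HH^1(\Gal(L/k),A(L))$, whose order is bounded in terms of $g$, $[L:k]$ and $\rk A(L)$. Most of the paper is therefore devoted to the next theorem.

\begin{Theorem}
\label{Rank}
Let $A/k$ be an abelian variety over a number field, $G$ a finite solvable group, $\Omega/k$ a finite Galois extension and $S$ a finite set of primes of $k$. There is a constant $C$ such that for every $t \ge 1$ there is a Galois extension $L/k$ with group $G$ having the following properties.
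\begin{enumerate}
\item $\rk A(L) \le C$.
\item The primes in $S$ split completely in $L$. Every prime which ramifies in $L$ splits completely in $\Omega$, and its decomposition group equals its inertia group and is cyclic of prime power order.
\item Every nontrivial cyclic subgroup of $G$ of prime power order is an inertia group above at least $t$ primes of $k$.
\end{enumerate}
\end{Theorem}

For $G$ of prime order, Smith \cite[Theorem 1.1]{Smith} has shown that the rank is bounded on average. Extensions in which the rank does not grow at all have been constructed for certain $A$ and certain $G$; see \cite{MR, PR1, PR2, FN}. Solvable extensions with prescribed local behavior, with no condition on ranks, are the subject of \cite{Demeio}.

The proof of theorem \ref{Rank} draws on two sources. One is Shafarevich's method of Scholz extensions and shrinking, as presented by Schmidt and Wingberg \cite{SW}. The other is the study of Selmer groups in cyclic twist families. The idea of lowering a Selmer group by adding ramified primes comes from Mazur and Rubin (see \cite{MR}). From Smith \cite{Smith} we take the description of Selmer groups by classes, spins and symbols, the estimate of their average size by Tamagawa ratios, and the use of isogenies to make those ratios small. What has to be added is a bound which applies to a layer of a solvable tower that need not be cyclic or central, and which is independent of the ramification in the layers below. This is proposition \ref{RankStep}. We prove the versions of these tools that we need.

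For the extensions considered by Creutz we can also drop his hypotheses on $A$ with no assumption on the Galois group. The following generalizes \cite[Theorem 1.1]{Creutz} in this direction.

\begin{Theorem}
\label{AnyGroup}
Let $A$ be a nonzero abelian variety over a number field $k$, let $n \ge 2$ and $N \ge 1$, and let $S$ be a finite set of primes. There is a finite set $U$ of nonarchimedean primes, disjoint from $S$, with the following property. If $[\ell:k] = nn'$ with $n'$ prime to $n$, and $n$ divides the ramification index of every prime of $\ell$ above $U$, then $\Sha_k(A/\ell)$ has $n$-rank at least $N$.
\end{Theorem}

\begin{Remark}
The `only if' part of theorem \ref{Main} is proved for all $G$. The `if' part for all $G$ would solve the inverse Galois problem over $k$, and we obtain it only for some nonsolvable groups (see section \ref{Examples}). Finiteness of $\Sha$ is not assumed anywhere.
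\end{Remark}

\section{Selmer groups and split primes}
Archimedean places are counted among the primes. We write $G_k$ for the absolute Galois group of $k$ and $I_v \subset G_v \subset G_k$ for inertia and decomposition groups at $v$. The largest quotient of $G_k$ unramified outside a set $\Sigma$ is $G_\Sigma$. For a finite module $Y$ we put $Y^* = \Hom(Y,\bar{k}^\times)$. The image of a class $\xi$ in $\prod_{v \in \Sigma}\HH^1(k_v,Y)$ is $\xi_\Sigma$, and $\langle\,,\,\rangle_\Sigma$ is the sum over $\Sigma$ of the local Tate pairings.

\subsection{Duality}
For the following see \cite[I.4.10]{ADT}, \cite[Lemma 10]{SW} and \cite[8.7.9]{CON}.

\begin{Theorem}[Poitou-Tate, Greenberg-Wiles]
\label{Duality}
Let $Y$ be a finite $G_k$-module. Let $\Sigma$ be a finite set containing the archimedean primes, the primes dividing $\#Y$ and those where $Y$ is ramified.
\begin{enumerate}
\item The images of $\HH^1(G_\Sigma,Y)$ and $\HH^1(G_\Sigma,Y^*)$ are exact annihilators for the perfect pairing $\langle\,,\,\rangle_\Sigma$.
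\item An element of $\prod_{v \in \Sigma}\HH^1(k_v,Y)$ comes from $\HH^1(k,Y)$ if and only if it is orthogonal to all classes in $\HH^1(k,Y^*)$ that are locally trivial outside $\Sigma$.
\item The groups $\Sha^2(k,Y)$ and $\Sha^1(k,Y^*)$ of everywhere locally trivial classes are dual, functorially in $Y$.
\item Let $\Sel(Y) \subset \HH^1(G_\Sigma,Y)$ be cut out by subgroups $\cL_v \subset \HH^1(k_v,Y)$ for $v \in \Sigma$, and $\Sel(Y^*) \subset \HH^1(G_\Sigma,Y^*)$ by their annihilators. Then
\[ \frac{\#\Sel(Y)}{\#\Sel(Y^*)} = \frac{\#\HH^0(k,Y)}{\#\HH^0(k,Y^*)}\prod_{v \in \Sigma}\frac{\#\cL_v}{\#\HH^0(k_v,Y)}\,.\]
\end{enumerate}
\end{Theorem}

Suppose $K/k$ is a finite Galois extension and $G_K$ acts trivially on $Y$. A class in $\HH^1(k,Y)$ restricts to a homomorphism on $G_K$, whose image is a submodule of $Y$. This homomorphism vanishes exactly when the class lies in $\HH^1(K/k,Y)$. By Chebotarev's theorem that is so for every class which is locally trivial at almost all primes.

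\subsection{Prime elements and their symbols}
Let $q$ be a prime number and $K/k$ a finite Galois extension containing $\mu_q$. Put $\Delta = \Gal(K/k)$ and $R = \F_q[\Delta]$. Fix a generator of $\mu_q$, so that each $x \in K^\times$ has a Kummer character $\chi_x : G_K \to \F_q$.

Call a finite set $\Sigma$ of primes of $k$ {\em large for $K$} if it contains the archimedean primes, those above $q$ and those ramified in $K$, and the ring of $\Sigma$-integers of $K$ is principal. Any finite set containing a large set is large. Fix a large $\Sigma$ and put
\[ P = \prod_{\mathfrak v \mid \Sigma} K_{\mathfrak v}^\times/K_{\mathfrak v}^{\times q}\,.\]
A {\em prime element} is a $\pi \in K^\times$ whose divisor away from $\Sigma$ is a single prime $\fp(\pi)$, lying above a prime $w(\pi)$ of $k$ which splits completely in $K$. Its {\em class} is its image in $P$. We take the groups $I_{w(\pi)} \subset G_{w(\pi)} \subset G_K$ to lie above $\fp(\pi)$. Since $\chi_\pi$ is ramified there, we may choose a Frobenius element $\Fr_\pi \in G_{w(\pi)}$ with $\chi_\pi(\Fr_\pi) = 0$.

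Let $f$ be a homomorphism from $G_K$ to a finite $\F_q$-vector space, unramified outside $\Sigma$. Composing $-f$ with the local reciprocity maps above $\Sigma$ gives a homomorphism $a \mapsto f\langle a\rangle$ on $P$. Class field theory shows that
\begin{equation}
\label{CFT}
f\langle P\rangle = f(G_K)\,, \qquad f(\Fr_\pi) = f\langle a \rangle \quad\text{if $\pi$ has class $a$.}
\end{equation}

For a finite $R$-module $T$ and $y \in T$, put $\pi\cdot y = \cores_{K/k}(\chi_\pi\otimes y) \in \HH^1(k,T)$. Its restriction to $G_K$ is $\sum_{\sigma \in \Delta}\sigma\chi_\pi\otimes\sigma y$. Hence $\pi \cdot y$ is unramified outside $\Sigma\cup\{w(\pi)\}$ and equals $\chi_\pi\otimes y$ on $I_{w(\pi)}$. Also
\begin{equation}
\label{Symbol}
(\pi'\cdot y)(\Fr_\pi) = [\pi,\pi']\,y\,, \quad\text{where}\quad [\pi,\pi'] = \sum_{\sigma \in \Delta}(\sigma\chi_{\pi'})(\Fr_\pi)\,\sigma \in R\,.
\end{equation}
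The element $(\pi\cdot y)_\Sigma$ is a sum of local corestrictions, so it depends only on $y$ and the class $a$ of $\pi$. We denote it by $a\cdot y$. It is additive in $a$ and functorial in $T$.

\begin{Lemma}
\label{Annihilator}
Suppose $y_1,\dots,y_r$ generate the $R$-module $T$. If $\eta \in \HH^1(G_\Sigma,T^*)$ is orthogonal to $a\cdot y_i$ for all $a \in P$ and all $i$, then $\eta \in \HH^1(K/k,T^*)$.
\end{Lemma}

\begin{Proof}
By the projection formula and local class field theory, $\langle a\cdot y,\eta\rangle_\Sigma = 0$ if and only if $\eta\langle a\rangle \in T^*$ kills $y$. So the submodule $\eta(G_K) = \eta\langle P\rangle$ kills every $y_i$, and is therefore zero.
\end{Proof}

Suppose $w(\pi) \ne w(\pi')$. The coefficient of $\sigma$ in $[\pi,\pi']$ is the $q$-th power residue symbol of $\pi'$ at $\sigma^{-1}\fp(\pi)$. We have $\chi_{\sigma\pi} = \omega(\sigma)\,\sigma\chi_\pi$, where $\omega$ is the cyclotomic character modulo $q$. The power reciprocity law for $\sigma\pi$ and $\pi'$ then gives
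\begin{equation}
\label{Reciprocity}
[\pi',\pi] = [\pi,\pi']^\dagger + \beta(a,a')\,.
\end{equation}
Here $\dagger$ is the linear involution $\sigma \mapsto \omega(\sigma)\sigma^{-1}$ of $R$. The term $\beta(a,a') \in R$ collects the Hilbert symbols above $\Sigma$, and depends only on the classes $a,a'$ of $\pi,\pi'$.

The element $[\pi,\pi]$ is called the {\em spin} of $\pi$. We do not know how to prescribe it, but we can hold it fixed while the other symbols vary.

\begin{Lemma}
\label{Prescribe}
There is a function $s : P \to R$ with the following property. For any $a_1,\dots,a_r \in P$ and any $c_{ij} \in R$ $(1 \le i<j \le r)$ there are prime elements $\pi_1,\dots,\pi_r$, above distinct primes of $k$, such that $\pi_i$ has class $a_i$ and spin $s(a_i)$, and $[\pi_i,\pi_j] = c_{ij}$ for $i<j$.
\end{Lemma}

\begin{Proof}
By a {\em condition} we mean the requirement that $\pi$ be a unit with prescribed $q$-th power residue symbol at each of finitely many primes of $K$ not above $\Sigma$. Every ray class of $K$ contains infinitely many primes of degree one. Together with weak approximation, this shows that every condition is met by a prime element of any given class.

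Fix $a \in P$. We claim that there are a condition $\mathcal{C}_a$ and $s(a) \in R$ such that every condition extending $\mathcal{C}_a$ is met by a prime element of class $a$ and spin $s(a)$. If not, any condition can be extended so as to exclude any given spin. Since $R$ is finite, we would arrive at a condition met by no prime element of class $a$. This proves the claim.

Now choose $\pi_1,\pi_2,\dots$ in turn. We ask that $\pi_j$ satisfy $\mathcal{C}_{a_j}$, that it be a unit at all conjugates of the primes occurring in any $\mathcal{C}_a$, and that $[\pi_i,\pi_j] = c_{ij}$ for $i<j$. The last requirement concerns only the primes above $w(\pi_1),\dots,w(\pi_{j-1})$, which occur in no $\mathcal{C}_a$. So all three are implied by some condition extending $\mathcal{C}_{a_j}$, and the claim provides $\pi_j$.
\end{Proof}

\subsection{Making Selmer groups small}
Keep $K$ and $\Sigma$, and fix a nonempty finite set $\cM$ of labels. A {\em Selmer datum} consists of a finite $R$-module $T$, subgroups $\cL_v \subset \HH^1(k_v,T)$ for $v \in \Sigma$, and commuting $\F_q$-linear idempotents $e_m : T \to T$ ($m \in \cM$) with $\prod_m(1-e_m) = 0$. The $e_m$ need not commute with $\Delta$.

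An $R$-submodule $Y \subset T$ is {\em stable} if $e_mY \subset Y$ for all $m$. Let $\cL_v(Y)$ be the preimage of $\cL_v$ in $\HH^1(k_v,Y)$, and put
\[ \tau(T) = \max_{Y \text{ stable}}\ \prod_{v \in \Sigma}\frac{\#\cL_v(Y)}{\#\HH^0(k_v,Y)} \ \ge 1\,.\]
Let $\pi = (\pi_1,\dots,\pi_r)$ be prime elements above distinct primes $w_i$ of $k$, carrying labels $m_i \in \cM$. Define $\Sel_\pi(T)$ to be the group of $\xi \in \HH^1(k,T)$, unramified outside $\Sigma\cup\{w_1,\dots,w_r\}$, such that $\xi_v \in \cL_v$ for $v \in \Sigma$ and
\begin{equation}
\label{NewConditions}
\xi(I_{w_i}) \subset e_{m_i}T\,,\qquad e_{m_i}\xi(\Fr_{\pi_i}) = 0 \qquad (1 \le i \le r)\,.
\end{equation}

\begin{Proposition}
\label{SmallSelmer}
Let $T_0,\dots,T_h$ be Selmer data for the same $K$, $\Sigma$ and $\cM$. For all sufficiently large $\rho$ there are prime elements $\pi$ as above, with each label used $\rho$ times, such that
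\[ \sum_j \#\Sel_\pi(T_j) \le C\sum_j\tau(T_j)\,,\]
where $C$ depends only on $\#\Delta$ and $\max_j\#T_j$.
\end{Proposition}

\begin{Proof}
Fix the labels, with $r = \rho\cdot\#\cM$. Choose all $a_i \in P$ and $c_{ij} \in R$ independently and uniformly at random, and let $\pi$ be given by lemma \ref{Prescribe}. It suffices to show, for a single datum $T$, that the expected value of $\#\Sel_\pi(T)$ is $O(\tau(T)) + o(1)$ as $\rho \to \infty$. Here and below the constants implied by $O$ depend only on $\#\Delta$ and $\#T$. Write $e_i$ for $e_{m_i}$.

A class unramified outside $\Sigma\cup\{w_1,\dots,w_r\}$ and satisfying the first condition in (\ref{NewConditions}) is uniquely of the form $u + \sum\pi_i\cdot y_i$, with $u \in \HH^1(G_\Sigma,T)$ and $y_i \in e_iT$. By (\ref{CFT}) and (\ref{Symbol}), it lies in $\Sel_\pi(T)$ if and only if
\begin{gather}
\label{Old}
u_\Sigma + \sum_i a_i\cdot y_i \in \prod_{v \in \Sigma}\cL_v\,,\\
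\label{New}
e_i\Big(u\langle a_i\rangle + \sum_j[\pi_i,\pi_j]y_j\Big) = 0 \quad\text{for all $i$.}
\end{gather}
We sum the probability of this event over $u$ and $y = (y_i)$, grouping the $y$ according to the $R$-submodule $Y$ which they generate. There are $O(1)$ submodules. Note that (\ref{New}) implies
\begin{equation}
\label{Necessary}
e_iu\langle a_i\rangle \in e_iY \quad\text{for all $i$.}
\end{equation}

Fix $u$, $y$ and $a = (a_i)$. Choose a set $J$ of at most $\dim T$ indices such that the $y_j$ with $j \in J$ generate $Y$. Fix also those $c_{ij}$ for which both or neither of the indices lie in $J$. By (\ref{Reciprocity}), the symbols $[\pi_i,\pi_j]$ with $i \notin J$ and $j \in J$ are independent and uniform in $R$. So the sums $\sum_{j \in J}[\pi_i,\pi_j]y_j$ for $i \notin J$ are independent and uniform in $Y$. For these $i$ all other terms in (\ref{New}), including the spin, have been fixed. Thus, given $a$, the probability of (\ref{New}) is at most
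\[ \prod_{i \notin J}(\#e_iY)^{-1} = O\Big(\prod_{i=1}^r(\#e_iY)^{-1}\Big)\,.\]
At most $\prod_i\#(Y\cap e_iT)$ tuples $y$ generate $Y$. The contribution of $Y$ is therefore at most
\begin{equation}
\label{Contribution}
O(1)\cdot\prod_{i=1}^r\frac{\#(Y\cap e_iT)}{\#e_iY}\cdot\max_y\sum_u \operatorname{Prob}_a\big(\text{(\ref{Old}) and (\ref{Necessary}) hold}\big)\,,
\end{equation}
the maximum being over those $y$ which generate $Y$.

We have $Y\cap e_mT \subset e_mY$, with equality only if $e_mY \subset Y$. If $Y$ is not stable, the product in (\ref{Contribution}) is thus at most $q^{-\rho}$. As $u$ runs over a finite group independent of $\rho$, such $Y$ contribute $o(1)$.

Suppose now that $Y$ is stable. If $u(G_K) \not\subset Y$, then $e_mu\langle P\rangle \not\subset Y$ for some $m$, because $\prod_m(1-e_m) = 0$ on $T/Y$. Then (\ref{Necessary}) has probability at most $q^{-\rho}$, and these $u$ also contribute $o(1)$. It remains to show that $\#Z = O(\tau(T)\,\#P^r)$, where $Z$ is the group of pairs $(u,a)$ satisfying (\ref{Old}) and $u(G_K) \subset Y$.

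For $(u,a) \in Z$ the image of $u$ in $\HH^1(G_\Sigma,T/Y)$ lies in $\HH^1(K/k,T/Y)$, which has order $O(1)$. Hence $\#Z = O(\#Z')$, where
\[ Z' = \Big\{(u,a) \in \HH^1(G_\Sigma,Y)\times P^r \,:\, u_\Sigma + \sum a_i\cdot y_i \in \prod\cL_v(Y)\Big\}\,.\]
Define $\Sel(Y)$ and $\Sel(Y^*)$ using the $\cL_v(Y)$. The projection $Z' \to P^r$ has kernel $\Sel(Y)$. By theorem \ref{Duality}(1) its image lies in the left kernel of the pairing
\[ P^r\times\Sel(Y^*) \to \Q/\Z\,,\qquad (a,\eta) \mapsto \Big\langle\sum a_i\cdot y_i,\eta\Big\rangle_\Sigma\,.\]
By lemma \ref{Annihilator} the right kernel lies in $\HH^1(K/k,Y^*)$, which has order $O(1)$. Therefore
\[ \#Z' = O\left(\#P^r\cdot\frac{\#\Sel(Y)}{\#\Sel(Y^*)}\right),\]
and theorem \ref{Duality}(4) completes the proof.
\end{Proof}

\subsection{Local results}
Let $v$ be a nonarchimedean prime of good reduction for $A$, and let $V_qA$ be the rational $q$-adic Tate module. All lattices below are $G_v$-stable $\Z_q$-lattices of full rank.

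\begin{Lemma}
\label{Lattices}
Suppose $v \nmid q$. Let $V = V_qA\otimes W$, where $W$ is a $\Q_q$-representation of $G_v$ with finite image. For a lattice $\Lambda \subset V$ put $h_v(\Lambda) = \#\HH^1(k_v,\Lambda)$.
\begin{enumerate}
\item The connecting map $(V/\Lambda)^{G_v} \to \HH^1(k_v,\Lambda)$ is an isomorphism, and $h_v(\Lambda)$ is bounded independently of $\Lambda$.
\item If $I_v$ acts through a group of order prime to $q$, then $h_v(\Lambda)$ does not depend on $\Lambda$.
\item Let $\Lambda'' \subset \Lambda' \subset \Lambda$ be lattices and $Y = \Lambda'/\Lambda''$. Let $\cL(Y) \subset \HH^1(k_v,Y)$ be the preimage of the image of $\HH^1(k_v,\Lambda)$ in $\HH^1(k_v,\Lambda/\Lambda'')$. Then
\[ \#\cL(Y)/\#\HH^0(k_v,Y) = h_v(\Lambda')/h_v(\Lambda'')\,.\]
\end{enumerate}
\end{Lemma}

\begin{Proof}
By Weil's theorem a Frobenius element $\Fr$ has no eigenvalue $1$ on $V$ or on its Tate dual. Local duality and the Euler characteristic formula give $\HH^i(k_v,V) = 0$ for all $i$. This yields the isomorphism in (1), and the bound $h_v(\Lambda) \le |\det(\Fr-1\mid V)|_q^{-1}$. In (2) we have $(V/\Lambda)^{I_v} = V^{I_v}/\Lambda^{I_v}$, so $h_v(\Lambda) = |\det(\Fr-1\mid V^{I_v})|_q^{-1}$. In (3), $\cL(Y)$ is the kernel of the connecting map to $\HH^2(k_v,\Lambda'')$. So it fits in an exact sequence
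\[ 0 \to \HH^0(k_v,Y) \to \HH^1(k_v,\Lambda'') \to \HH^1(k_v,\Lambda') \to \cL(Y) \to 0\,,\]
from which the formula follows.
\end{Proof}

As in \cite{ClSh} and \cite{Creutz}, torsors will be made locally trivial by means of \cite[Corollary 1 to Theorem 1]{LangTate}.

\begin{Theorem}[Lang-Tate]
\label{LT}
Let $X \in \HH^1(k_v,A)$ have order $n$, where $v \nmid n$. A finite extension of $k_v$ splits $X$ if and only if its ramification index is a multiple of $n$.
\end{Theorem}

Recall also that for $v \nmid n$ the kernel of the surjection $\HH^1(k_v,A[n]) \to \HH^1(k_v,A)[n]$ is the unramified subgroup. If moreover $\mu_n \subset k_v$, the largest abelian quotient of $G_v$ of exponent $n$ is $(\Z/n\Z)^2$, with basis a generator of inertia and a Frobenius element. So if $v$ splits completely in $k(A[n],\mu_n)$, then $\HH^1(k_v,A[n]) \simeq A[n]^2$ and $\HH^1(k_v,A)[n] \simeq A[n]$.

\section{Weak approximation with bounded rank}
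Let $\Omega/k$ be a finite Galois extension. A homomorphism $\psi_v$ from $G_v$ to a finite group is called {\em admissible} if either it is unramified, or $v$ splits completely in $\Omega$ and $\psi_v(G_v) = \psi_v(I_v)$ is cyclic of prime power order. Admissibility is preserved on composing with any further homomorphism.

\subsection{Lifting through an abelian kernel}
Assume that $\mu_q \subset \Omega$. Let $S$ be a finite set containing the archimedean primes, those above $q$, those ramified in $\Omega$ and those of bad reduction for $A$. Let
\[ 1 \to M \to E \to \Gamma \to 1 \]
be an extension of finite groups with $M \simeq \F_q^b$, $b \ge 1$. Let $\varphi : G_k \to \Gamma$ be surjective, let $F$ be the field it cuts out, and put $K = F\Omega$.

We identify lifts of $\varphi$ to $E$ which are conjugate under $M$. If $\psi_0$ is one lift, the others are the products $\varepsilon\psi_0$ with $\varepsilon \in \HH^1(k,M)$, and likewise over each $k_v$. A {\em local problem} consists of a lift $\psi_0$, a finite set $\Sigma \supset S$ outside which $\psi_0$ is unramified, and local lifts $\psi_v = \varepsilon_v\psi_0|_{G_v}$ for $v \in \Sigma$, admissible for $v \notin S$. It is {\em unobstructed} if
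\begin{equation}
\label{Unobstructed}
\langle(\varepsilon_v),\eta\rangle_\Sigma = 0 \quad\text{for all } \eta \in \HH^1(K/k,M^*)\,.
\end{equation}
A {\em solution} is a lift which restricts to $\psi_v$ for all $v \in \Sigma$ and is ramified at no more than $b$ primes outside $\Sigma$.

An unobstructed problem remains unobstructed if we add to $\Sigma$ a prime with $\psi_v = \psi_0|_{G_v}$. The same holds if we add a prime which splits completely in $K$, with any admissible $\psi_v$, since every $\eta$ in (\ref{Unobstructed}) is trivial there.

\begin{Proposition}
\label{Solve}
Consider an unobstructed local problem with $\Sigma$ large for $K$, and let $m_1,\dots,m_b$ be a basis of $M$. There exist $f_1,\dots,f_b \in M$ with the following property. For every symmetric $b\times b$ matrix $(z_{ij})$ over $\F_q$ there is a solution $\psi$ whose ramified primes $w_1,\dots,w_b$ outside $\Sigma$ split completely in $K$ and satisfy
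\[ \psi(I_{w_i}) = \langle m_i\rangle\,,\qquad \psi(G_{w_i}) = \Big\langle m_i,\ f_i + \sum_j z_{ij}m_j\Big\rangle\,.\]
\end{Proposition}

\begin{Proof}
The elements $u_\Sigma + \sum a_i\cdot m_i$, with $u \in \HH^1(G_\Sigma,M)$ and $a_i \in P$, form a group. By theorem \ref{Duality}(1) and lemma \ref{Annihilator}, its annihilator lies in the image of $\HH^1(K/k,M^*)$. So by (\ref{Unobstructed}) we may write $(\varepsilon_v) = u_\Sigma + \sum a_i\cdot m_i$. The restriction of $\psi_0$ to $G_K$ is a homomorphism to $M$, unramified outside $\Sigma$. Put
\[ f_i = \psi_0\langle a_i\rangle + u\langle a_i\rangle + s(a_i)m_i + \sum_{j<i}\beta(a_j,a_i)m_j\,.\]
Given $(z_{ij})$, apply lemma \ref{Prescribe} with $c_{ij} = z_{ij} \in \F_q \subset R$. Let $w_i = w(\pi_i)$ and $\psi = (u + \sum\pi_i\cdot m_i)\psi_0$. This is a solution with $\psi(I_{w_i}) = \langle m_i\rangle$. Since $\dagger$ fixes $\F_q$, the formulas (\ref{CFT})--(\ref{Reciprocity}) give $\psi(\Fr_{\pi_i}) = f_i + \sum_{j \ne i}z_{ij}m_j$.
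\end{Proof}

\subsection{Bounding the rank}
We keep the same notation.

\begin{Proposition}
\label{RankStep}
There is a constant $C$, depending only on $A/k$, $\Omega$, $S$ and $\#E$, with the following property. For any $t \ge 1$, every unobstructed local problem can be extended, by adding primes, to an unobstructed one whose set $\Sigma$ is large for $K$ and such that
\begin{enumerate}
\item every subgroup of $M$ of order $q$ equals $\psi_v(I_v)$ for at least $t$ primes $v \in \Sigma\setminus S$;
\item every solution is surjective, and the field $L$ which it cuts out satisfies $\rk A(L) \le \rk A(F) + C$.
\end{enumerate}
\end{Proposition}

\begin{Proof}
In this proof `bounded' means bounded in terms of $A/k$, $\Omega$, $S$ and $\#E$. Let $\Sigma_0$ be the set of primes of the given problem.

{\em Step 1. Graded lattices.} Let $W$ be the kernel of $\sum_{m \in M}m$ on the regular representation $\Q_q[E]$, and put $V = V_qA\otimes W$. This is a representation of the fibre product $\cG = G_k\times_\Gamma E$, which is an extension of $G_k$ by $M$. A lift $\psi$ of $\varphi$ makes $V$ a representation of $G_k$ through $\sigma \mapsto (\sigma,\psi(\sigma))$. Similarly each $\psi_v$ makes it a representation of $G_v$.

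We have $V = \bigoplus_BV^B$, where $B$ runs over the subgroups of index $q$ in $M$. On $V^B$ the ring $\Z_q[M]$ acts through a quotient isomorphic to $\Z_q[\mu_q]$, in which $m-1$ is a uniformizer for each $m \notin B$. Call a $\cG$-stable lattice $\Lambda$ {\em graded} if $\Lambda = \bigoplus_B\Lambda^B$. Such lattices exist, because $\cG$ is compact and permutes the $V^B$. Let $\fa$ be the augmentation ideal of $\Z_q[M]$. If $\Lambda$ is graded, then so is $\fa\Lambda$, and $\fa^{q-1}\Lambda = q\Lambda$.

{\em Step 2. The choice of lattice.} Put $h(\Lambda) = \prod_{v \in \Sigma_0\setminus S}h_v(\Lambda)$, where $G_v$ acts through $\psi_v$. We claim that $h_v(\fa\Lambda) = h_v(\Lambda)$ for every graded $\Lambda$ and every $v$ in this product. If $\psi_v(I_v)$ has order prime to $q$, this is lemma \ref{Lattices}(2). Otherwise $\psi_v(G_v)$ is a $q$-group, by admissibility. The stabilizer in $G_v$ of any $B$ then acts trivially on $M/B$. So we can choose generators $m_B$ of the groups $M/B$ which are permuted by $G_v$. Then $\bigoplus_B(m_B-1)$ is a $G_v$-isomorphism $\Lambda \to \fa\Lambda$, and the claim follows.

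By lemma \ref{Lattices}(1) the function $h$ attains a maximum on the set of graded lattices. Let $\Lambda$ attain it. By the claim, so does every $\Lambda_j = \fa^j\Lambda$. Put
\[ T_j = \Lambda_j/\Lambda_{j+1} \qquad (0 \le j \le q-2)\,.\]
As $M$ acts trivially on $T_j$, this is an $\F_q[G_k]$-module whose structure does not depend on any lift. Its order is bounded.

The map $\sigma \mapsto (\sigma,1)$ identifies $G_K$ with a normal subgroup of $\cG$ which centralizes $M$. Let $G_{K'}$ be the kernel of its action on $\Lambda/q^2\Lambda$. Then $K'/k$ is Galois, of bounded degree and unramified outside $\Sigma_0$. Moreover
\begin{equation}
\label{Deep}
((\sigma,1)-1)\Lambda_j \subset q^2\Lambda_j \quad\text{for all $\sigma \in G_{K'}$ and all $j$.}
\end{equation}
In particular the $T_j$ are $\Gal(K'/k)$-modules. Enlarge $\Sigma_0$ to a set $\Sigma_1$ which is large for both $K$ and $K'$, taking $\psi_v = \psi_0|_{G_v}$ at the added primes.

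{\em Step 3. The new primes.} We make $T_j$ a Selmer datum for $K'$ and $\Sigma_1$, with labels $\cM = M\setminus\{0\}$. Let $e_m$ be the projection onto the sum of the components indexed by those $B$ with $m \notin B$. For $v \in S$ let $\cL_v = \HH^1(k_v,T_j)$. For $v \in \Sigma_1\setminus S$ let $\cL_v$ be the image of $\HH^1(k_v,\Lambda_j)$.

The product of all the $1-e_m$ is zero, and the product over $m \in B\setminus\{0\}$ is the projection onto the component indexed by $B$. So a stable submodule has the form $Y = \Lambda'/\Lambda_{j+1}$ with $\Lambda'$ graded. Parts (2) and (3) of lemma \ref{Lattices} give
\[ \prod_{v \in \Sigma_1\setminus S}\frac{\#\cL_v(Y)}{\#\HH^0(k_v,Y)} = \frac{h(\Lambda')}{h(\Lambda_{j+1})} \le 1\,.\]
The factors at $v \in S$ are bounded, as each $G_v$ is topologically finitely generated. Hence $\tau(T_j)$ is bounded.

Proposition \ref{SmallSelmer}, with some $\rho \ge t$, gives prime elements $\pi_i$ of $K'$ with labels $m_i$ such that every $\#\Sel_\pi(T_j)$ is bounded. Let $\Sigma$ be obtained from $\Sigma_1$ by adding the primes $w_i = w(\pi_i)$, with the local lifts
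\[ \psi_{w_i}(\sigma) = \chi_{\pi_i}(\sigma)\,m_i \in M\,.\]
These are admissible. The resulting problem is unobstructed and satisfies (1).

{\em Step 4. Descent.} Let $\psi$ be a solution. Its image contains $M$ by (1), so it is surjective. Let $\Sigma'$ be the union of $\Sigma$ with the primes ramified in $L$, and let $G_{\Sigma'}$ act on $V$ through $\psi$. Let $X_j$ be the image of $\HH^1(G_{\Sigma'},\Lambda_j)$ in $\HH^1(k,T_j)$. Its elements satisfy the conditions $\cL_v$ for $v \in \Sigma_1$. (Conjugating $\psi_v$ by $M$ does not alter $\cL_v$, since $M$ acts trivially on $T_j$.)

They also satisfy (\ref{NewConditions}). Indeed, by lemma \ref{Lattices}(1) a class in $\HH^1(k_{w_i},\Lambda_j)$ is represented by $\sigma \mapsto \sigma x-x$ for some $x = \sum x_B \in V$. Inertia acts through $\langle m_i\rangle$, so it fixes $x_B$ whenever $m_i \in B$. This gives the first condition. If $m_i \notin B$, then $(m_i-1)x_B \in \Lambda_j$, and so $qx_B \in \Lambda_j$. Since $\Fr_{\pi_i}$ acts as $(\Fr_{\pi_i},1)$, it follows from (\ref{Deep}) that $\Fr_{\pi_i}x_B-x_B \in q\Lambda_j \subset \Lambda_{j+1}$. This gives the second condition.

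Thus the classes in $X_j$ which are unramified at the primes of $\Sigma'\setminus\Sigma$ lie in $\Sel_\pi(T_j)$. They form a subgroup of index at most $(\#T_j)^b$, so $\#X_j$ is bounded. Now $X_j$ is the cokernel of $\HH^1(G_{\Sigma'},\Lambda_{j+1}) \to \HH^1(G_{\Sigma'},\Lambda_j)$, and $\Lambda_{q-1} = q\Lambda$. Hence
\[ \dim_{\Q_q}\HH^1(G_{\Sigma'},V) \le \dim_{\F_q}\big(\HH^1(G_{\Sigma'},\Lambda)\otimes\F_q\big) \le \sum_j\dim_{\F_q}X_j \]
is bounded. By Kummer theory and Shapiro's lemma, $A(L)\otimes\Q_q$ embeds $E$-equivariantly in $\HH^1(G_{\Sigma'},V_qA\otimes\Q_q[E])$. Taking the kernel of the central element $\sum_{m \in M}m$ on both sides gives $\rk A(L)-\rk A(F) \le \dim\HH^1(G_{\Sigma'},V)$.
\end{Proof}

\subsection{Shrinking}
\label{ShrinkSection}
Fix a finite group $H$, a prime $q$ and an integer $c \ge 1$. Let $\Phi_d$ be the free group on symbols $x_{h,i}$ ($h \in H$, $1 \le i \le d$), with $H$ acting by translation of the first index. Put $\Phi_d^{(1)} = \Phi_d$ and $\Phi_d^{(j+1)} = (\Phi_d^{(j)})^q[\Phi_d^{(j)},\Phi_d]$. We obtain extensions of finite groups $1 \to M_d \to E_d \to \Gamma_d \to 1$, where
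\[ M_d = \Phi_d^{(c)}/\Phi_d^{(c+1)},\qquad E_d = (\Phi_d/\Phi_d^{(c+1)})\rtimes H\,,\qquad \Gamma_d = (\Phi_d/\Phi_d^{(c)})\rtimes H\,.\]
The $\F_q$-vector space $M_d$ is spanned by the $q^{c-j}$-th powers of commutators of length $j$ in the generators, for $1 \le j \le c$ \cite[Proposition 5]{SW}. In particular it is spanned by words which each involve at most $c$ generators.

A {\em shrinking} is an $H$-equivariant surjection $\theta : \Phi_D \to \Phi_d$. It induces surjections $M_D \to M_d$, $E_D \to E_d$ and $\Gamma_D \to \Gamma_d$, also denoted $\theta$. Suppose $\mu_q \subset \Omega$ and let $\Theta = \Gal(\Omega/k)$. Then $\Gamma_d\times\Theta$ acts on $M_d^* = \Hom(M_d,\mu_q)$, and $\theta$ induces a map
\[ \theta^* : \HH^1(\Gamma_d\times\Theta,M_d^*) \to \HH^1(\Gamma_D\times\Theta,M_D^*)\,.\]
The next lemma and its proof are variants of \cite[Propositions 2 and 7]{SW}.

\begin{Lemma}
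\label{Shrink}
For every $d$ there is an integer $D = D(d)$ such that
\begin{enumerate}
\item for every linear form $f$ on $\HH^1(\Gamma_D\times\Theta,M_D^*)$ there is a shrinking $\theta : \Phi_D \to \Phi_d$ with $f\circ\theta^* = 0$;
\item every element of $M_D\otimes M_D$ is killed by $\theta\otimes\theta$ for some shrinking $\theta : \Phi_D \to \Phi_d$.
\end{enumerate}
\end{Lemma}

\begin{Proof}
Take $D = rd$, so that $\Phi_D$ is a free product of $r$ copies of $\Phi_d$. For $\lambda \in \F_q^r$ let $\theta_\lambda : \Phi_D \to \Phi_d$ be the identity on the $j$-th copy if $\lambda_j \ne 0$, and trivial on it otherwise. This is a shrinking if $\lambda \ne 0$. If $m$ is one of the spanning words of $M_D$, then $\theta_\lambda(m)$ depends on at most $c$ coordinates of $\lambda$, and $\theta_0(m) = 0$.

A cocycle with values in $M_D^*$ is determined by its values at pairs $(\gamma,m)$, where $\gamma$ is a free generator or an element of $H\times\Theta$, and $m$ is a spanning word. So $f$ is a linear combination of such evaluations. For a fixed cocycle $\eta$, the value $(\theta_\lambda^*\eta)(\gamma)(m) = \eta(\theta_\lambda\gamma)(\theta_\lambda m)$ depends on at most $c+1 \le 2c$ coordinates. Hence $\lambda \mapsto f(\theta_\lambda^*\eta)$ is given by a polynomial of degree at most $2c(q-1)$ with no constant term. The same holds for each coordinate of the image of a fixed tensor under $\theta_\lambda\otimes\theta_\lambda$.

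In (1) we must solve one such equation for each $\eta$ in a basis of $\HH^1(\Gamma_d\times\Theta,M_d^*)$, and in (2) we must solve $(\dim M_d)^2$ of them. These numbers do not depend on $r$. For large $r$ the Chevalley-Warning theorem gives a solution $\lambda \ne 0$.
\end{Proof}

\section{Proofs of the main theorems}

\begin{Proof}[Proof of Theorem \ref{Rank}]
Call a surjection $\varphi$ from $G_k$ to a finite group {\em $t$-good} if it is trivial on $G_v$ for $v \in S$, it is admissible at all other primes, and every nontrivial cyclic subgroup of prime power order is conjugate to $\varphi(I_v)$ for at least $t$ primes $v$. We must find $t$-good surjections onto $G$ for which the rank is bounded independently of $t$. Enlarging $\Omega$ or $S$ only strengthens this assertion. It also passes from a group to its quotients, because an element of prime power order lifts to one of prime power order.

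We argue by induction on $\#G$, for all $\Omega$ and $S$ at once. The trivial group is clear. In a nontrivial finite solvable group the Fitting subgroup is not contained in the Frattini subgroup \cite[III.4.2]{Huppert}. So $G = QH$ for a normal $q$-subgroup $Q$ and a proper subgroup $H$. Then $G$ is a quotient of $Q\rtimes H$, hence of one of the groups $E_d$ of section \ref{ShrinkSection}, for suitable $c$ and $d$.

We prove the theorem for all $E_d$ by a second induction, on $c$. For $c = 1$ we have $\Gamma_D = H$, and for $c>1$ the group $\Gamma_D$ is the group $E_D$ attached to $c-1$. So we may assume the theorem for every $\Gamma_D$. The exponent of every $E_D$ divides $\nu = q^c\#H$. Enlarge $\Omega$ to contain $\mu_\nu$. Enlarge $S$ to contain the archimedean primes, those dividing $\nu$, those ramified in $\Omega$ and those of bad reduction.

Given $d$, define $D_3 = D(d)$, $D_2 = D(D_3)$ and $D_1 = D(D_2)$ by lemma \ref{Shrink}. These do not depend on $t$. Let $\varphi : G_k \to \Gamma_{D_1}$ be $(t\cdot\#E_{D_2})$-good, with rank bounded independently of $t$. We shall twice replace $\varphi$ by its composite with a shrinking, which preserves these properties. The following two observations apply at each stage.

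First, $\varphi(G_\Omega)$ is a normal subgroup containing all inertia groups, so it is the whole group. If $F$ is the field cut out by $\varphi : G_k \to \Gamma_D$, we therefore have $\Gal(F\Omega/k) = \Gamma_D\times\Theta$.

Second, $\varphi$ lifts to $E_D$ over every $k_v$. At $v \in S$ we take the trivial lift, and at the other unramified primes an unramified one. Suppose $\varphi$ is ramified at $v$. Then $\mu_\nu \subset k_v$, so $\varphi|_{G_v}$ factors through $(\Z/\nu\Z)^2$, with basis a generator of inertia and a Frobenius element. Let $Z \subset E_D$ be any cyclic group of prime power order mapping onto $\varphi(G_v)$. Lifting the images of the two basis elements to $Z$ gives a local lift $\psi_v$. Any preimage in $Z$ of a generator of $\varphi(G_v) \ne 1$ generates $Z$. So $\psi_v$ is admissible and $\psi_v(I_v) = Z$.

{\em First shrinking.} The obstruction $o \in \HH^2(k,M_{D_1})$ to lifting $\varphi$ to $E_{D_1}$ is locally trivial. By theorem \ref{Duality}(3) it is a linear form on $\Sha^1(k,M_{D_1}^*)$, which is a subspace of $\HH^1(\Gamma_{D_1}\times\Theta,M_{D_1}^*)$. Extend it to a form $f$ on the latter space, and choose $\theta : \Phi_{D_1} \to \Phi_{D_2}$ with $f\circ\theta^* = 0$. Then $\theta_*o$ is orthogonal to $\Sha^1(k,M_{D_2}^*)$, so it vanishes. Replacing $\varphi$ by $\theta\varphi$, we obtain a lift $\psi_0 : G_k \to E_{D_2}$.

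{\em Second shrinking.} Let $\Sigma$ be the union of $S$ with the primes where $\psi_0$ is ramified. For $v \in \Sigma$ choose local lifts $\psi_v = \varepsilon_v\psi_0|_{G_v}$ as in the second observation. Since $\varphi$ is $(t\cdot\#E_{D_2})$-good, we can arrange that every cyclic $Z \subset E_{D_2}$ of prime power order, not contained in $M_{D_2}$, is conjugate to $\psi_v(I_v)$ for at least $t$ primes. Apply lemma \ref{Shrink}(1) to the form $f(\eta) = \langle(\varepsilon_v),\eta\rangle_\Sigma$, and compose $\varphi$, $\psi_0$ and the $\psi_v$ with the resulting $\theta : \Phi_{D_2} \to \Phi_{D_3}$. As $\langle(\theta_*\varepsilon_v),\eta\rangle_\Sigma = f(\theta^*\eta) = 0$, we now have an unobstructed local problem for $E_{D_3} \to \Gamma_{D_3}$.

Extend this problem by proposition \ref{RankStep}. Every solution $\psi$ is then surjective, with rank bounded independently of $t$. It has all the properties of a $t$-good surjection, except perhaps admissibility at its ramified primes outside $\Sigma$.

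{\em Third shrinking.} Let $m_i,f_i \in M_{D_3}$ be as in proposition \ref{Solve}. By lemma \ref{Shrink}(2) there is a shrinking $\theta : \Phi_{D_3} \to \Phi_d$ such that $\bar{m}_i = \theta(m_i)$ and $\bar{f}_i = \theta(f_i)$ satisfy $\sum_i\bar{m}_i\otimes\bar{f}_i = 0$. The $\bar{m}_i$ span $M_d$, so there are linear forms $\alpha_j$ on $M_d$ with $x = \sum_j\alpha_j(x)\bar{m}_j$ for all $x$. The matrix $z_{ij} = -\alpha_j(\bar{f}_i)-\alpha_i(\bar{f}_j)$ is symmetric, and
\[ \bar{f}_i + \sum_jz_{ij}\bar{m}_j = -\sum_j\alpha_i(\bar{f}_j)\bar{m}_j = 0\,.\]
Let $\psi$ be the solution which proposition \ref{Solve} attaches to this matrix. Then $\theta\psi(G_{w_i}) = \theta\psi(I_{w_i}) = \langle\bar{m}_i\rangle$, so $\theta\psi$ is admissible at each $w_i$. Thus $\theta\psi : G_k \to E_d$ is $t$-good. Its field is contained in that of $\psi$, so the rank is bounded independently of $t$.
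\end{Proof}

\begin{Proof}[Proof of Theorem \ref{Main}]
Let $S$ consist of the archimedean primes, those dividing $n\#G$ and those of bad reduction. Suppose $\ell$ is a $G$-extension with normal closure $L$, and $v \notin S$. The inertia group of $L/k$ at $v$ is cyclic, and the ramification indices of the primes of $\ell$ above $v$ are the cycle lengths of a generator.

Suppose first that $n \mid e(G)$. Let $L$ be given by theorem \ref{Rank}, with $\Omega = k(A[n],\mu_n)$, and let $\ell$ be the fixed field of a point stabilizer. Below, `bounded' means bounded independently of $t$. The group $A(L)$ is generated by $C+2g$ elements. Hence $\HH^1(G,A(L))$, which is a subquotient of $A(L)^{\#G}$ killed by $\#G$, has bounded order. This group contains the kernel of $\HH^1(k,A) \to \HH^1(\ell,A)$.

Let $p^a$ exactly divide $n$. Some $\gamma \in G$ has all its cycle lengths divisible by $p^a$. Replacing $\gamma$ by a power with exponent prime to $p$, we may assume it has $p$-power order. Let $U$ be a set of $t$ primes with inertia group $\langle\gamma\rangle$. They lie outside $S$ and split completely in $\Omega$. Let $X$ be the group of classes in $\HH^1(k,A[p^a])$ whose images in $\HH^1(k,A)$ are locally trivial outside $U$.

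By theorem \ref{Duality}(4) with $\Sigma = S\cup U$, the ratio $p^{2gat}/\#X$ is bounded. The kernel of
\[ X \to \prod_{v \in U}\HH^1(k_v,A)[p^a] \simeq (\Z/p^a\Z)^{2gt} \]
lies in the finite group $\HH^1(G_S,A[p^a])$. So the image has bounded index, and $\dim_{\F_p}p^{a-1}X \ge 2gt-O(1)$. By theorem \ref{LT} the image $X'$ of $X$ in $\HH^1(\ell,A)$ lies in $\Sha_k(A/\ell)$. The kernel of $X \to X'$ has order at most $\#(A(k)/p^aA(k))\cdot\#\HH^1(G,A(L))$, which is bounded. Therefore the $p^a$-rank of $X'$, which equals $\dim_{\F_p}p^{a-1}X'$, is at least $2gt-O(1)$. This holds for every $p \mid n$, so the $n$-rank of $\Sha_k(A/\ell)$ is at least $2gt-O(1)$.

Now let $G$ be any transitive group, and suppose that a prime power $p^a$ divides $n$ but not $e(G)$. Let $Y$ be the group of classes in $\HH^1(k,A)[p^\infty]$ that are locally trivial outside $S$. The group $Y[p]$ is a quotient of $\HH^1(G_S,A[p])$, so it is finite. Every finite subgroup of $Y$ is generated by $\dim Y[p]$ elements. Suppose $\Sha_k(A/\ell)$ contains $(\Z/p^a\Z)^N$, for some $G$-extension $\ell$. Lift a basis to classes $X_1,\dots,X_N \in \HH^1(k,A)[p^\infty]$. By theorem \ref{LT}, the order of $X_i$ at any $v \notin S$ divides all the ramification indices above $v$, and hence divides $e(G)$. So the classes $e(G)X_i$ generate a finite subgroup of $Y$. It surjects onto $e(G)\cdot(\Z/p^a\Z)^N$, which needs $N$ generators. Thus $N \le \dim Y[p]$, independently of $\ell$.
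\end{Proof}

\begin{Proof}[Proof of Theorem \ref{AnyGroup}]
As in \cite{ClSh} and \cite{Creutz}, we use weak approximation to find torsors which $\ell$ cannot split. A direct local argument takes the place of the obstruction map used there. Treating each prime divisor of $n$ separately, we may assume $n$ is a prime power. Enlarge $S$ to contain the archimedean primes, those dividing $n$ and those of bad reduction.

Choose distinct primes $v_1,\dots,v_N \notin S$ which split completely in
\[ \Omega = k(A[n^2],\mu_n,n^{-1}A(k))\,.\]
A class in $\HH^1(k,A[n]^*)$ which is locally trivial almost everywhere is split by $\Omega$, so it is trivial at every $v_i$. By theorem \ref{Duality}(2) there are therefore $\xi_i \in \HH^1(k,A[n])$, trivial at $S$ and at the $v_j$ with $j \ne i$, such that $\xi_i(G_{v_i}) \simeq (\Z/n\Z)^2$. Let $U$ consist of the $v_i$ and of the primes at which the image of some $\xi_i$ in $\HH^1(k,A)$ is locally nontrivial. For $\ell$ as in the statement, theorem \ref{LT} shows that the $\xi_i$ define a homomorphism $(\Z/n\Z)^N \to \Sha_k(A/\ell)$. We show that it is injective.

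Let $\xi = \sum c_j\xi_j$ with some $c_i \ne 0$, and put $v = v_i$. Then $\xi(G_v)$ is not cyclic. Suppose that the torsor $X$ defined by $\xi$ has an $\ell$-point. Let $x_1,\dots,x_{nn'}$ be its images under the $k$-embeddings of $\ell$ in $\bar{k}$. Since $A(\bar{k})$ is divisible, there is $x_0 \in X(\bar{k})$ with $\sum_{j \ge 1}(x_j-x_0) = 0$. The cocycle $\zeta(\sigma) = n'(\sigma x_0-x_0)$ takes values in $A[n]$ and represents $n'X$. It therefore differs from $n'\xi$ by a class coming from $A(k)$. As $A(k) \subset nA(k_v)$, we have $\zeta = n'\xi$ on $G_v$. We obtain a contradiction by showing that $\zeta(G_v)$ is cyclic.

Subtracting an unramified class from $\xi|_{G_v}$, we can represent $X$ over $k_v$ by a homomorphism $\alpha : G_v \to A[n]$ with cyclic image $Z$. Choose $x \in X(\bar{k}_v)$ with $\sigma x-x = \alpha(\sigma)$. For $j \ge 0$ let $Q_j$ be the reduction of the point $x_j-x \in A(\bar{k}_v)$. We identify $A[n^2]$ with its reduction. For $\sigma \in G_v$ and $j \ge 1$ we have $\sigma Q_j \equiv Q_{\sigma j}$ modulo $Z$. Inertia acts trivially on reductions, so $Q_j$ is constant modulo $Z$ on each orbit $\mathcal{O}$ of $I_v$ on the embeddings. By hypothesis $n$ divides every $\#\mathcal{O}$. Choose $j(\mathcal{O}) \in \mathcal{O}$ and put
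\[ Q = \sum_{\mathcal{O}}\frac{\#\mathcal{O}}{n}\,Q_{j(\mathcal{O})}\,.\]
Since $G_v$ permutes the orbits, $\sigma Q \equiv Q$ modulo $Z$ for all $\sigma \in G_v$. Also $nQ \equiv \sum_{j \ge 1}Q_j = nn'Q_0$ modulo $Z$. So $n'Q_0-Q$ is killed by $n^2$, and is therefore fixed by $G_v$. It follows that
\[ \zeta(\sigma) = n'(\sigma Q_0-Q_0) + n'\alpha(\sigma) = (\sigma Q-Q) + n'\alpha(\sigma) \in Z \]
for all $\sigma \in G_v$, as required.
\end{Proof}

\section{Examples}
\label{Examples}
Fix a nonzero abelian variety $A/k$. A transitive group of prime degree $p$ contains a $p$-cycle, so it has $e(G) = p$. Thus in \cite[Theorem 1.1]{Creutz} the Galois group of the normal closure can be taken to be any transitive subgroup of $\F_p\rtimes\F_p^\times$. In the proof of theorem \ref{Main} we may then take for $U$ the set of all totally ramified primes. If there are $t$ of them, we get $\dim\Sha_k(A/\ell)[p] \ge 2gt-O(1)$. So the coefficient $2g$ in the upper bound of \cite[Theorem 1.4]{Creutz} is attained for each of these groups.

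In composite degree the answer depends on the group. In degree $4$ we have $e(G) = 4$ for the cyclic, dihedral and symmetric groups, while $e(G) = 2$ for $A_4$ and the Klein four-group. Over quartic extensions with group $A_4$, the potential $\Sha$ therefore has unbounded $2$-rank and bounded $4$-rank. For the transitive action of $A_4$ on six points $e(G) = 3$. Over the corresponding sextic extensions even the $2$-rank is bounded. Over Galois extensions with group $S_4$ the $12$-rank is unbounded and the $8$-rank is bounded.

Our results also cover some nonsolvable groups. By weak approximation on the coefficients, there are polynomials of degree $m$ with group $S_m$ that are Eisenstein at every prime of a given finite set $U$. So theorem \ref{AnyGroup} shows that theorem \ref{Main} holds for $S_m$ in its natural action, for every $m$. Now let $p$ be a prime with $m/2<p \le m$, and put the primes above $p$ in $S$. We may instead ask that over $k_v$, for $v \in U$, the polynomial be the product of an Eisenstein polynomial of degree $p$ and distinct linear factors. Its splitting field has ramification index $p$ above $U$, and $p^2 \nmid m!$. Hence $\Sha_k(A/\ell)[p]$ is unbounded over Galois extensions with group $S_m$.

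Next let $G$ be any finite group which occurs as a Galois group over $k$ and has a nontrivial normal $p$-subgroup. Then $G$ has a nontrivial elementary abelian normal $p$-subgroup $M$. Take $E = G$ and $\Omega = k(A[p],\mu_p)$, let $\psi_0 : G_k \to G$ be surjective, and include its ramified primes in $S$. The local problem with $\Sigma = S$ and $\psi_v = \psi_0|_{G_v}$ is unobstructed. Propositions \ref{RankStep} and \ref{Solve} give Galois extensions with group $G$, of bounded rank, in which arbitrarily many primes split in $\Omega$ have ramification index $p$. As in the proof of theorem \ref{Main}, $\Sha_k(A/\ell)[p]$ is unbounded over these extensions.

We have not been able to decide the following, even for Galois extensions with group $S_m$ when $m$ is large and $n = 2$.

\begin{Question}
Does theorem \ref{Main} hold for every transitive permutation group $G$ which occurs as a Galois group over $k$?
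\end{Question}

\begin{thebibliography}{MM}

\bibitem{Ces}
K. \v{C}esnavi\v{c}ius, $p$-Selmer growth in extensions of degree $p$, J. London Math. Soc. 95 (2017) 833--852.

\bibitem{WC1}
P.L. Clark, The period-index problem in WC-groups I: elliptic curves, J. Number Theory 114 (2005) 193--208.

\bibitem{ClSh}
P.L. Clark and S. Sharif, Period, index and potential $\Sha$, Algebra and Number Theory 4 (2010) 151--174.

\bibitem{Creutz}
B. Creutz, Potential Sha for abelian varieties, J. Number Theory 131 (2011) 2162--2174; arXiv:1010.3349.

\bibitem{Demeio}
J.L. Demeio, Solvable descent and the Grunwald problem for solvable groups, (preprint) arXiv:2604.18099.

\bibitem{FN}
M. Fischer and A.C. Nordentoft, Diophantine rank stability and non-vanishing of $L$-functions, (preprint) arXiv:2606.31646.

\bibitem{Huppert}
B. Huppert, Endliche Gruppen I, Grundlehren Math. Wiss. 134, Springer-Verlag, Berlin, 1967.

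\bibitem{LangTate}
S. Lang and J. Tate, Principal homogeneous spaces over abelian varieties, Amer. J. Math. 80 (1958) 659--684.

\bibitem{MR}
B. Mazur and K. Rubin, Diophantine stability (with an appendix by M. Larsen), Amer. J. Math. 140 (2018) 571--616.

\bibitem{ADT}
J.S. Milne, Arithmetic duality theorems, Perspectives in Mathematics 1, Academic Press, Boston, 1986.

\bibitem{CON}
J. Neukirch, A. Schmidt and K. Wingberg, Cohomology of number fields (second edition), Grundlehren Math. Wiss. 323, Springer-Verlag, Berlin, 2008.

\bibitem{OX}
Y. Ouyang and J. Xie, The growth of Tate-Shafarevich groups in cyclic extensions, Compos. Math. 158 (2022) 2014--2032.

\bibitem{PR1}
S. Pathak and A. Ray, Rank stability of elliptic curves in certain non-abelian extensions, arXiv:2401.13582.

\bibitem{PR2}
S. Pathak and A. Ray, Selmer stability for elliptic curves in Galois $\ell$-extensions, arXiv:2504.15945.

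\bibitem{SW}
A. Schmidt and K. Wingberg, \v{S}afarevi\v{c}'s theorem on solvable groups as Galois groups, arXiv:math/9809211.

\bibitem{Smith}
A. Smith, The distribution of $\ell^\infty$-Selmer groups in degree $\ell$ twist families II, arXiv:2207.05143.

\end{thebibliography}
\end{document}
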